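\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Saturation and chaotic synchronization of coupled electron--wave systems with backward waves: rigorous bounds and the strong-coupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two unidirectionally coupled backward-wave media with cubic phase nonlinearity are studied analytically. We prove that the nonlinearity saturates the oscillations at every beam current, and that the current of the response grows at most as $R^{1/3}$ with the coupling strength $R$. For all initial data the response therefore reproduces the delayed drive signal with relative error $O(R^{-2/3})$, and this exponent is sharp. Every time scale on which the wavelet amplitude of the drive stays away from zero is locked in the whole medium at finite $R$. For detuned media the length of synchronization obeys a two-sided linear law. Nevertheless, a strong signal need not suppress self-excitation. At small signal detuning it raises the threshold from $\pi/2$ only to an explicit constant $1.9358\ldots$, so generalized synchronization can fail at all large couplings.
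\end{abstract}

\maketitle

{\bf Chaotic synchronization of backward-wave oscillators has been studied mainly by simulation and experiment. Here it is derived from the wave equations for arbitrary beam currents. The key fact is that a nonlinear phase shift, which dissipates no energy, still limits the electron wave. A strong input then controls the phases of the output, although the driven medium may go on generating at a distant sideband.}

\section{Introduction}

The synchronization of distributed chaotic systems is a basic problem of nonlinear dynamics \cite{PRK}. The backward-wave oscillator (BWO) is a classical example of such a system \cite{Ryskin}, and its chaotic output generally has no single well-defined phase. For signals of this kind Hramov and Koronovskii introduced \emph{time scale synchronization} (TSS) \cite{HK}. It uses the Morlet transform
\begin{equation}
W[x](s,t)=\frac1{\sqrt s}\int x(t')\,\psi^*\!\Big(\frac{t'-t}{s}\Big)dt',
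\end{equation}
where $\psi(\eta)=\pi^{-1/4}e^{2\pi j\eta-\eta^2/2}$ and $j^2=-1$. We extend signals by zero to negative times. With $\kappa=\int|\psi|$, every bounded signal satisfies
\begin{equation}\label{wav}
\limsup_{t\to\infty}|W[x](s,t)|\le\kappa\sqrt s\,\limsup_{t\to\infty}|x(t)|.
\end{equation}
A scale $s$ of two signals is \emph{locked} if both transforms are nonzero for large $t$ and their continuous arguments have a bounded difference. TSS means that an interval of scales carrying positive energy is locked.

Hramov, Koronovskii, Popov and Rempen \cite{HKPR} (see also \cite{KPH}) applied this notion to two BWOs with cubic phase nonlinearity. Their simulations used the interaction parameters $A_1=4.2$ and $A_2=4.9$, and gave three findings. TSS of the whole response medium appears at $R\simeq0.29$. Below this value a layer of length $L_s\sim R$ is synchronized. The share of synchronized energy stays below about $0.3$ in the range examined. The linear law was supported by a heuristic phase estimate.

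Later numerical and experimental work treated driven BWOs \cite{D07}, Pierce diodes \cite{FHK} and klystrons \cite{D09}. In the last two systems, increasing the coupling produced generalized synchronization (GS), in which the drive determines the state of the response \cite{ARS}. We know of no proof of synchronization for the model of Ref.~\cite{HKPR}, or even of the boundedness of its solutions.

The present paper supplies such proofs and describes the strong-coupling limit, which Ref.~\cite{HKPR} did not reach. Boundedness and approximate lag synchronization are proved unconditionally. Strict phase locking needs a nonvanishing wavelet amplitude of the drive, and the upper bound on $L_s$ needs a detuning condition. We also find a sideband instability that survives at arbitrarily large $R$. Its mechanism is related to the trapped-particle instability of Kruer, Dawson and Sudan \cite{KDS}. The closest analytical work known to us is Ref.~\cite{Rost}, which treats elliptic stationary waves and modulation instability for an absorbing, rather than active, counterpropagating beam.

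Section~\ref{S2} introduces the model, and Sec.~\ref{S3} proves saturation. Sections~\ref{S4}--\ref{S6} deal with TSS, its measure and its length. Self-excitation under a strong signal is the subject of Sec.~\ref{S7}, and Sec.~\ref{S8} sums up.

\section{General formalism}\label{S2}

The field $F$ and the electron wave $I$ of each medium obey \cite{HKPR}
\begin{gather}
F_\tau-F_\xi=-AI,\qquad I_\xi+j|I|^2I=-AF,\label{pde}\\
I(0,\tau)=0,\qquad F(1,\tau)=g(\tau),\label{bc}
\end{gather}
on $0\le\xi\le1$. The drive (index 1) has $A=A_1$ and $g=0$. The response (index 2) has $A=A_2$ and
\[
g(\tau)=\rho F_1(0,\tau),\qquad \rho=Re^{j\theta}.
\]
We allow all $R>0$; values $R>1$ correspond to an amplifier in the coupling line. The initial fields are arbitrary bounded measurable functions. We write $\|F(\tau)\|=\sup_\xi|F(\xi,\tau)|$.

The cubic term does not change $|I|$, so $|I|\le A\int_0^\xi|F|$. The current is also a locally Lipschitz function of $F(\cdot,\tau)\in L^1$. Integration along $\tau+\xi=\mathrm{const}$ and the contraction principle give a unique local solution. It is global, because
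\[
\|F(\tau)\|\le\max\{\|F(0)\|,\sup|g|\}+A^2\!\int_0^\tau\!\|F(t)\|\,dt .
\]
For $\tau>1$ it satisfies
\begin{equation}\label{char}
F(\xi,\tau)=g(\tau+\xi-1)-A\!\int_{\tau+\xi-1}^{\tau}\!\!I(\xi+\tau-t,t)\,dt .
\end{equation}

We shall also need the monochromatic regimes $F=f(\xi)e^{j\omega\tau}$, $I=\iota(\xi)e^{j\omega\tau}$. They satisfy
\begin{equation}\label{stat}
f'=j\omega f+A\iota,\qquad \iota'=-j|\iota|^2\iota-Af,\qquad \iota(0)=0.
\end{equation}
Put $n=|\iota|^2$ and $N=|f(0)|^2$. The first integrals are
\[
|f|^2+n=N,\qquad A\im(\bar\iota f)+\tfrac14n^2+\tfrac12\omega n=0 .
\]
Since $n'=-2A\re(\bar\iota f)$, they give
\begin{equation}\label{quad}
n'^2=4A^2n(N-n)-n^2(\omega+n/2)^2 .
\end{equation}
If $\omega=-N/2$ and $\beta=N/(8A)<1$, then $n$ rises from $0$ to $N$ over the length $\mathbf K(\beta)/A$. Here $\mathbf K$ is the complete elliptic integral of the first kind with modulus $\beta$. Thus for every $A_1>\pi/2$ the drive has the elementary regime
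\begin{equation}\label{mono}
\mathbf K(\beta)=A_1,\quad |F_1(0,\tau)|^2=8A_1\beta,\quad \omega=-4A_1\beta .
\end{equation}
Its frequency tends to zero as $A_1\downarrow\pi/2$.

\section{Saturation of oscillations in the electron--wave system}\label{S3}

Saturation is not obvious. A suitably chirped field can stay in resonance with a nonlinear oscillator and drive it to a large amplitude, which is the phenomenon of autoresonance \cite{FF}. In our system the field is itself produced by the current. We show that only a limited part of it is slow enough to act on a current of a given amplitude.

\begin{lemma}\label{L1}
Let $\tau>2$ and $|g|,|g'|\le M$, and let $|F|\le M$ on $[0,1]\times[\tau-1,\tau]$. Then
\[
|I(\xi,\tau)|\le2^{48A^2+2}K_0,\quad K_0=\max\{1,2A,(4AM)^{1/3}\}.
\]
\end{lemma}

\emph{Proof.} Fix $K\ge K_0$, so that $AM\le K^3/4$.

\emph{Splitting of the current.} The map $S(z)=z/(K^2+|z|^2)$ has $|S|\le1/(2K)$, and its real derivative $DS$ has norm at most $K^{-2}$. Put $Q=jS(I)$. Equation (\ref{pde}) gives $Q_\xi=|I|^2S(I)-jA\,DS(I)[F]$. Hence
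\[
I=P+Q_\xi,\qquad P=K^2S(I)+jA\,DS(I)[F].
\]
At all times in $[\tau-1,\tau]$ we have $|P|\le3K/4$ and $|Q|\le1/(2K)$.

\emph{Splitting of the field.} Insert this decomposition into (\ref{char}) at the fixed time $\tau$. The result is
\[
F=g-A(\mathcal P+\mathcal Q'),
\]
where $g$ is evaluated at $\tau+\xi-1$, the prime denotes $d/d\xi$, and
\begin{align*}
\mathcal Q(\xi)&=\int_{\tau+\xi-1}^\tau Q(\xi+\tau-t,t)\,dt,\\
\mathcal P(\xi)&=\int_{\tau+\xi-1}^\tau P(\xi+\tau-t,t)\,dt+Q(1,\tau+\xi-1).
\end{align*}
Thus $|\mathcal Q|\le1/(2K)$ and $|\mathcal P|\le5K/4$.

\emph{Length needed to double the amplitude.} Put $J=I-A^2\mathcal Q$. Then $|J-I|\le A^2/(2K)\le K/8$, and
\begin{gather*}
J'=-j(|J|^2J-jAg)+e,\\
e=A^2\mathcal P-j(|I|^2I-|J|^2J).
\end{gather*}
For $H=|J|^4/4+A\im(\bar Jg)$ it follows that
\[
H'=\re\big[\,\overline{(|J|^2J-jAg)}\,e\big]+A\im(\bar Jg').
\]
Consider an interval on which $|I|$ goes from $K$ to $2K$ without exceeding $2K$. On it $|J|\le17K/8$. The map $z\mapsto|z|^2z$ has Lipschitz constant $3r^2$ on the disc of radius $r$, so
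\[
|e|\le\tfrac54A^2K+3\big(\tfrac{17}8K\big)^2\frac{A^2}{2K}\le9A^2K .
\]
Also $\big||J|^2J-jAg\big|\le10K^3$. Therefore
\[
|H'|\le(90A^2+1)K^4 .
\]
At the left end $|J|\le9K/8$, so $H\le0.7K^4$. At the right end $|J|\ge15K/8$, so $H\ge2.6K^4$. The length of the interval is thus at least $1.9/(90A^2+1)\ge1/(48A^2+1)$.

Since $I(0,\tau)=0$, we can apply this to the successive first passages of $|I|$ through $K_0,2K_0,4K_0,\dots$. At most $48A^2+1$ doublings fit into $[0,1]$. \hfill$\square$

\begin{theorem}\label{T1}
For every $A>0$ there is a constant $C(A)$ with the following property. If $|g|,|g'|\le G$, then every solution of (\ref{pde}), (\ref{bc}) satisfies
\begin{equation}\label{sat}
|I|\le C(1+G)^{1/3},\qquad |F|+|F_\tau|+|F_\xi|\le C(1+G)
\end{equation}
after a time that depends only on $A$, $G$ and $\|F(0)\|$.
\end{theorem}

\emph{Proof.} Let $\tau>3$ and let $M$ be the larger of $G$ and $\sup_{[\tau-2,\tau]}\|F\|$. Equation (\ref{char}) and Lemma~\ref{L1} give $\|F(\tau)\|\le G+C'(1+M)^{1/3}$, with $C'=C'(A)$. So for some $M_*=C''(A)(1+G)\ge G$,
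\[
\|F(\tau)\|\le\tfrac12\max\Big\{M_*,\ \sup_{[\tau-2,\tau]}\|F\|\Big\}.
\]
Taking suprema over finite intervals shows that $\|F\|$ never exceeds $\max\{M_*,\sup_{[1,3]}\|F\|\}$ for $\tau>3$. The same inequality then halves $\sup_{t\ge\tau}\|F(t)\|$ every two units of time until it is at most $M_*$. Lemma~\ref{L1} now bounds $I$, and (\ref{pde}) gives $|I_\xi|\le C(1+G)$. Differentiation of (\ref{char}) involves only $g'$, $I$ and $I_\xi$, which bounds $F_\tau$ and $F_\xi$. \hfill$\square$

For $g=0$ the theorem gives a compact absorbing set in $\{F\in C[0,1]:F(1)=0\}$. The autonomous oscillator therefore has a compact global attractor at every beam current (Ref.~\cite{Temam}, Theorem I.1.1).

\section{Chaotic synchronization of the coupled systems}\label{S4}

Let $\ell=1-\xi$ be the depth measured from the input of the response. We compare the transforms
\[
W_1=W\big[\re e^{j\theta}F_1(0,\cdot)\big],\qquad W_2=W\big[\re F_2(1-\ell,\cdot)\big],
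\]
whose continuous arguments are $\phi_1$ and $\phi_2$. For the value $\theta=\pi$ used in Ref.~\cite{HKPR}, the first signal differs from theirs only in sign. Define
\[
\alpha(s)=\liminf_{t\to\infty}\frac{|W_1(s,t)|}{\kappa\sqrt s},\quad
\Delta=A_2\limsup_{\tau\to\infty}\|I_2(\tau)\|.
\]
The function $\alpha$ is the lower envelope of the drive on the scale $s$. It is continuous, because dilation of $\psi$ is continuous in $L^1$.

\begin{theorem}\label{T2}
For all $A_1,A_2>0$ there is a constant $C_0$ such that the following holds for all $R$, $\theta$ and initial data.

(a) $\Delta\le C_0(1+R)^{1/3}$, and for $0\le\ell\le1$
\begin{equation}\label{lag}
\limsup_{\tau\to\infty}|F_2(1-\ell,\tau)-\rho F_1(0,\tau-\ell)|\le\ell\Delta .
\end{equation}

(b) If $R\alpha(s)>\ell\Delta$, then an interval of scales around $s$ is locked at the depth $\ell$, and TSS holds there. For some integer $k$,
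\[
\limsup_{t\to\infty}|\phi_2(t)-\phi_1(t-\ell)-2\pi k|\le\arcsin\frac{\ell\Delta}{R\alpha(s)} .
\]

(c) If $\alpha(s)>0$ and $K_s=2^{1/3}C_0/\alpha(s)$, then the scale $s$ is locked in the whole medium for all $R>\max\{K_s,K_s^{3/2}\}$.
\end{theorem}

\emph{Proof.} By Theorem~\ref{T1} for the drive, eventually $|g|,|g'|\le C(A_1)R$. Apply Theorem~\ref{T1} to the response from that moment on. This bounds $\Delta$, and (\ref{char}) gives (\ref{lag}).

By (\ref{wav}) and (\ref{lag}),
\begin{equation}\label{split}
\begin{gathered}
W_2(s,t)=RW_1(s,t-\ell)+W_r(s,t),\\
\limsup_{t\to\infty}|W_r|\le\kappa\sqrt s\,\ell\Delta .
\end{gathered}
\end{equation}
Under the hypothesis of (b), the ratio $W_2(s,t)/[RW_1(s,t-\ell)]$ eventually stays in a disc centered at $1$ whose radius is as close as we like to $\ell\Delta/(R\alpha)<1$. This gives the bound on the phases. The difference $\phi_1(t)-\phi_1(t-\ell)$ is bounded, since $\partial_tW_1$ is bounded and $\alpha>0$. The hypothesis persists for nearby scales. On them $\liminf|W_2|>0$, so they carry positive energy.

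Finally, the condition in (c) implies $R\alpha>C_0(1+R)^{1/3}$, as one sees by treating $R\le1$ and $R\ge1$ separately. \hfill$\square$

At the output, part (a) says that after the transient
\begin{equation}\label{lag2}
F_2(0,\tau)/\rho=F_1(0,\tau-1)+O(R^{-2/3}),\quad R\to\infty .
\end{equation}
This is approximate lag synchronization. It holds however chaotic and however different the two media are.

The condition $\alpha(s)>0$ concerns the drive alone. It says that the phase $\phi_1$ is uniformly well defined. For the regime (\ref{mono}) it holds at all scales, because $W_1$ is then a sum of two exponentials of unequal moduli.

\section{Measure of synchronization}\label{S5}

Fix a band $B=[s_-,s_+]$ with $0<s_-<s_+<\infty$, and put
\[
\|W\|_{\mathcal T}^2=\frac1{\mathcal T}\int_0^{\mathcal T}\!\!\int_B|W|^2ds\,dt .
\]
We assume that the drive has energy in the band, that is, $\mathcal E=\liminf_{\mathcal T\to\infty}\|W_1\|_{\mathcal T}^2>0$.

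Following Refs.~\cite{HK,HKPR}, let $\gamma$ be the share of $\|W_2\|^2_{\mathcal T}$ carried by the locked scales. A single zero of a wavelet transform can cause a phase slip, so we also use a measure that tolerates slips. For $0<\delta\le\pi/2$, let $\gamma_\delta$ be the share carried by the points $(s,t)$ at which $\phi_2(t)$ and $\phi_1(t-\ell)$ are defined and agree to within $\delta$ modulo $2\pi$. Both shares are understood as lower limits for $\mathcal T\to\infty$.

\begin{theorem}\label{T3}
For large $R$, at every depth and for all initial data of the response,
\begin{align}
1-\gamma_\delta&\le CR^{-4/3}/\sin^2\delta,\label{gd}\\
1-\gamma&\le C\operatorname{meas}\{s\in B:\alpha(s)\le CR^{-2/3}\}.\label{gs}
\end{align}
The constant $C$ depends only on $A_1$, $A_2$, $B$ and $\mathcal E$.
\end{theorem}

\emph{Proof.} Equation (\ref{split}) gives $\limsup\|W_r\|_{\mathcal T}=O(R^{1/3})$. Hence $\liminf\|W_2\|_{\mathcal T}\ge R\sqrt{\mathcal E}/2$ for large $R$. At a point excluded from $\gamma_\delta$, plane geometry gives $|W_r|\ge|W_2|\sin\delta$. These points carry energy at most $\|W_r\|^2_{\mathcal T}/\sin^2\delta$, which proves (\ref{gd}). By Theorem~\ref{T2}, an unlocked scale has $\alpha(s)\le\Delta/R$. On every scale, eventually $|W_2|=O(R)$. This proves (\ref{gs}). \hfill$\square$

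Thus $\gamma_\delta\to1$ with no assumption on the phase of the drive. The strict measure $\gamma$ tends to $1$ if $\alpha>0$ almost everywhere in $B$. It equals $1$ at finite coupling if $\alpha>0$ throughout $B$.

\section{Space--time dynamics of the response system}\label{S6}

The length of synchronization $L_s$ is the supremum of those $L\le1$ for which the scale $s$ is locked at every depth $\ell<L$. An upper bound on $L_s$ requires some detuning, since oscillators with a common frequency can satisfy the locking condition without any coupling.

Let $\Lambda$ be a compact invariant set of the free-running response, for example its chaotic attractor. Suppose that the weakly driven response stays near it:
\begin{equation}\label{near}
\lim_{R\to0}\,\limsup_{\tau\to\infty}\,\operatorname{dist}\big(F_2(\cdot,\tau),\Lambda\big)=0 .
\end{equation}
For a complete trajectory in $\Lambda$, the function $b(t)=W[\re I(1,\cdot)](s,t)$ is entire in $t$. If $b\not\equiv0$, put
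\[
\Theta^\pm(b)=\int_0^{T_w}\im\frac{b'}{b}\,dt\pm\pi N_b ,
\]
where $N_b$ is the number of zeros on $[0,T_w]$, counted with multiplicity. These quantities bound the phase advance over a window of length $T_w$, whichever way the zeros are bypassed.

Suppose that the drive has a mean frequency $\bar\omega_s=\lim\phi_1(t)/t$. We call the media \emph{detuned} on the scale $s$ if $b\not\equiv0$ for each trajectory in $\Lambda$ and, for some $T_w$, either $\Theta^->\bar\omega_sT_w$ for all these trajectories or $\Theta^+<\bar\omega_sT_w$ for all of them. If $\Lambda$ is a regime (\ref{mono}) of frequency $\omega$, this just means $|\omega|\ne\bar\omega_s$.

\begin{theorem}\label{T4}
Let $\alpha(s)>0$. For all $R$ and all initial data,
\begin{equation}\label{Ls}
L_s\ge\min\Big\{1,\frac{R\alpha(s)}{\Delta}\Big\}\ge\min\Big\{1,\frac{R\alpha(s)}{C_0(1+R)^{1/3}}\Big\}.
\end{equation}
If (\ref{near}) holds and the media are detuned, then $cR\le L_s\le CR$ for small $R$, with constants $c,C>0$.
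\end{theorem}

\emph{Proof.} The lower bound is Theorem~\ref{T2}(b). Suppose that the upper bound fails. Then there are couplings $R_n\to0$ and locked depths $\ell_n\to0$ with $\ell_n/R_n\to\infty$. We treat the case $\Theta^->\bar\omega_sT_w$; the other case is symmetric.

Locking implies $\phi_2(t)/t\to\bar\omega_s$. So there are arbitrarily late windows $[t_n,t_n+T_w]$ on which $\phi_2$ advances by at most $\bar\omega_sT_w+1/n$. Choose $t_n$ so late that (\ref{sat}) holds from $t_n-n$ on, with the distance to $\Lambda$ being $o(1)$. Require also that the transient contribute $o(\ell_n)$ to $W_2(s,t_n+t)$ for complex $|t|\le n$.

By the Arzel\`a--Ascoli theorem, a subsequence of the solutions shifted by $t_n$ converges locally uniformly to a complete free trajectory $(F,I)$ in $\Lambda$. Since $R_n/\ell_n\to0$, equation (\ref{char}) gives
\[
-\frac{F_2(1-\ell_n,t_n+\tau)}{A_2\ell_n}\to I(1,\tau),
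\]
with a uniform bound after the transient. Hence $b_n(t)=-W_2(s,t_n+t)/(A_2\ell_n)$ converges to $b(t)$ locally uniformly in the complex plane.

By Hurwitz's theorem, near $[0,T_w]$ we can write $b_n$ as a product of $N_b$ linear factors and a convergent zero-free factor. Each linear factor changes the phase by at most $\pi$. The phase advance of the remaining factor tends to $\int_0^{T_w}\im(b'/b)\,dt$. The lower limit of the advance of $\phi_2$ is therefore at least $\Theta^-(b)>\bar\omega_sT_w$, a contradiction. \hfill$\square$

\section{Self-excitation of the response under a strong signal}\label{S7}

One might expect (\ref{lag2}) to be accompanied by GS. We use GS in its global form: any two responses to the same input approach each other, uniformly over bounded sets of initial data. Together with continuous dependence on the data, this makes every bounded response Lyapunov stable.

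We test this property on the input $g=Ge^{j\omega\tau}$ and write $A=A_2$. Define
\begin{gather}
T=\frac{2^{1/3}\Gamma(1/3)^3}{2\pi},\qquad \nu=\frac{2\pi}T\approx1.630,\nonumber\\
A_c=\frac{\sqrt3\,\Gamma(1/3)^9}{128\pi^5}\big(e^{\pi/\sqrt3}+e^{-2\pi/\sqrt3}\big)\approx1.936 .\label{Ac}
\end{gather}

\begin{theorem}\label{T5}
For all large $G$ a monochromatic response exists. Every such response has $|F(0,\tau)-g(\tau-1)|\sim cG^{1/3}$ with $c>0$. Moreover, the following holds for all large $G$.

(a) If $A>A_c$ and $|\omega|$ is small enough, the response is Lyapunov unstable. In the frame rotating with the input, its linearization has an eigenvalue $\lambda$ with $\im\lambda=\nu(AG)^{2/3}+O(1)$, and $\re\lambda$ tends to a positive limit as $G\to\infty$.

(b) If $A<A_c$ and $|\omega|$ is small enough, there is no eigenvalue with $\re\lambda\ge0$.

(c) For any fixed $\omega$, the conclusion of (a) holds whenever $A$ is large enough.
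\end{theorem}

\emph{Proof.} Throughout, $O(\cdot)$ refers to $G\to\infty$ with $A$ fixed and $\omega$ bounded.

\emph{1. The stationary response.} In (\ref{stat}) put
\begin{gather*}
\Omega=(A^2N)^{1/3},\qquad \epsilon=1/\Omega,\qquad y=\Omega\xi,\\
\iota=\Omega^{1/2}z,\qquad Af=\Omega^{3/2}h .
\end{gather*}
By phase symmetry we may take $h(0)=-j$. Then
\[
z_y=-j|z|^2z-h,\qquad h_y=j\omega\epsilon h+A^2\epsilon^2z .
\]
By (\ref{quad}), $m=|z|^2$ obeys
\[
m_y^2=m\big[4-4A^2\epsilon^2m-m(\omega\epsilon+m/2)^2\big].
\]
At $\epsilon=0$ the turning points $0$ and $16^{1/3}$ are simple, and the period is $\int_0^{16^{1/3}}(m-m^4/16)^{-1/2}dm=T$. For small $\epsilon$, therefore, $m$ is bounded and periodic. Its period $T_\epsilon=2\pi/\nu_\epsilon$ is a smooth function of $\omega\epsilon$ and $A^2\epsilon^2$.

Since $|f(1)|^2=N-\Omega\,m(\Omega)$ is continuous in $N$, every large $G$ is attained. Any monochromatic response has $N\ge G^2$, so $\Omega=(AG)^{2/3}+O(\epsilon)$.

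After one period $z=0$ and $|h|=1$ again. The solution is thus multiplied by a phase factor $e^{j\varpi T_\epsilon}$, where $\varpi=\omega\epsilon+O(\epsilon^2)$. We remove the factor $e^{j\varpi y}$ from the solution and from its perturbations. Then $z$ is $T_\epsilon$-periodic. As a function of the phase $\chi=\nu_\epsilon y$, it is within $O(\epsilon)$ of the $T$-periodic solution of
\begin{equation}\label{Z}
Z_y=-j(|Z|^2Z-1),\qquad Z(0)=0 .
\end{equation}
This solution satisfies $|Z|^4=4\re Z$, so its mean $\langle Z\rangle$ is nonzero. Equation (\ref{char}) gives
\[
|F(0,\tau)-g(\tau-1)|=A\Omega^{1/2}\big(|\langle Z\rangle|+O(\epsilon)\big),
\]
which is the first assertion.

\emph{2. The variational equation of (\ref{Z}).} This equation is $v_y=\mathcal Lv$, where $\mathcal Lv=-j(2|Z|^2v+Z^2\bar v)$. One solution is $Z_y$. The identity $|Z|^4=2(Z+\bar Z)$ gives $Z^2\bar Z_y=j(Z^2+2|Z|^2)$. Hence
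\[
\mathcal L(jZ_y-2)=jZ_{yy}-2Z^2\bar Z_y+2j(2|Z|^2+Z^2)=jZ_{yy}.
\]
So $jZ_y-2$ is a second solution, and \emph{all} solutions are periodic. In the variables $(v,\bar v)$ a fundamental matrix and its inverse are
\begin{gather*}
\Phi=\begin{pmatrix}Z_y+j&-j\\ j&\bar Z_y-j\end{pmatrix},\\
\Phi^{-1}=\frac13\begin{pmatrix}\bar Z_y-j&j\\ -j&Z_y+j\end{pmatrix}.
\end{gather*}
Here we used that $\det\Phi=|Z_y+j|^2-1$ is constant and that $Z_y(0)=j$, so $\det\Phi=3$.

Write $Z_y=\sum c_ke^{jk\chi}$ and $\mu_k=|c_k|/\sqrt3$; note that $c_0=0$. Put $\Phi_k=\langle e^{-jk\chi}\Phi\rangle$ and $\Psi_k=\langle e^{jk\chi}\Phi^{-1}\rangle$. These matrices are diagonal for $k\ne0$, and for every $k$
\begin{equation}\label{mu}
\Phi_k\Psi_k=\operatorname{diag}(\mu_k^2,\mu_{-k}^2).
\end{equation}
Averaging $\det\Phi=3$ gives $\sum_k\mu_k^2=1$.

\emph{3. The largest harmonic.} The same identity for $|Z|^4$ gives $Z_y^2=-(2Z^3+1)$. Thus $Z=-2\wp(y+y_0)$, where $\wp$ is the Weierstrass function with $g_2=0$ and $g_3=1/4$, and $\wp(y_0)=0$. Its period lattice is generated by $T$ and $Te^{j\pi/3}$, and its zeros are the centers of the lattice triangles (Ref.~\cite{AS}, Sec.~18.13).

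The row of poles of $Z$ nearest to the real axis is therefore at the distance $T/(2\sqrt3)$. The principal parts are $-2(y-y_p)^{-2}$. Integrate $Ze^{\pm j\nu y}$ around the period cell that rests on the real axis and contains such a pole, choosing the exponential that decays in the cell. The slanted sides cancel, and the far side contributes $e^{-\pi\sqrt3}$ times the near side. The residue has modulus $2\nu e^{-\pi/\sqrt3}$. Hence one of $\mu_{\pm1}$ equals
\[
\mu_*=\frac{2\nu^3}{\sqrt3}\,\frac{e^{-\pi/\sqrt3}}{1+e^{-\pi\sqrt3}}=\frac{\pi}{2A_c}\approx0.811 .
\]
Since $\mu_*^2>1/2$, all the other $\mu_k$ are strictly smaller.

\emph{4. Averaging.} Let $\bm u$ and $\bm v$ be the perturbations of $(F,\bar F)$ and $(I,\bar I)$ in the rotating frame, with time dependence $e^{\lambda\tau}$. They satisfy
\begin{gather*}
\bm u'=\lambda\bm u+j(\omega-\varpi\Omega)\operatorname{diag}(1,-1)\bm u+A\bm v,\\
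\bm v'=\Omega\,\mathcal L_\epsilon(\Omega\xi)\bm v-A\bm u,\qquad \bm v(0)=\bm u(1)=0 .
\end{gather*}
Here $\omega-\varpi\Omega=O(\epsilon)$, and $\mathcal L_\epsilon$ is the matrix of $v\mapsto-j[(2|z|^2+\varpi)v+z^2\bar v]$.

The monodromy of $\mathcal L_\epsilon$ is smooth in $(\omega\epsilon,A^2\epsilon^2)$. By Step 2 it is the identity at $\epsilon=0$. Floquet's theorem therefore gives a fundamental matrix $\Phi^\epsilon(\chi)e^{y\mathcal B}$, where $\Phi^\epsilon$ is periodic and
\[
\Phi^\epsilon=\Phi+O(\epsilon),\qquad \mathcal B=\omega\epsilon\mathcal N+O(\epsilon^2).
\]
The matrix $\mathcal N$ does not depend on $A$ or $\omega$. Substitute
\[
\bm v=\Phi^\epsilon\bm w,\qquad \bm u=e^{jk\chi}\bm U,\qquad \lambda=jk\nu_\epsilon\Omega+p .
\]
Up to $O(\epsilon)$ in the coefficients, we obtain
\begin{align*}
\bm U'&=p\bm U+Ae^{-jk\chi}\Phi\bm w,\\
\bm w'&=\omega\mathcal N\bm w-Ae^{jk\chi}\Phi^{-1}\bm U .
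\end{align*}
The coefficients are bounded and have period $O(\epsilon)$ in $\xi$. Integration by parts and Gronwall's inequality show that the fundamental matrix converges, uniformly for bounded $p$ and $\omega$, to that of
\begin{equation}\label{av}
\bm U'=p\bm U+A\Phi_k\bm w,\qquad \bm w'=\omega\mathcal N\bm w-A\Psi_k\bm U .
\end{equation}

Let $D_k(p,\omega)$ be the determinant of the map $\bm U(0)\mapsto e^{-p}\bm U(1)$ for (\ref{av}) with $\bm w(0)=0$. It is entire in $p$ and tends to $1$ as $p\to+\infty$. It is the locally uniform limit of the corresponding exact determinants, whose zeros are the eigenvalues. By Hurwitz's theorem, each zero of $D_k$ is a limit of true eigenvalues $p$.

\emph{5. The threshold.} For $\omega=0$, equations (\ref{mu}) and (\ref{av}) with $\bm U(1)=0$ reduce to two scalar problems,
\[
U(\xi)=A^2\mu^2\int_\xi^1e^{-p(\xi'-\xi)}\int_0^{\xi'}U(\xi'')\,d\xi''d\xi',
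\]
with $\mu=\mu_{\pm k}$. At $p=0$ the operator on the right is $A^2\mu^2$ times the inverse of $-d^2/d\xi^2$ with $U'(0)=U(1)=0$. Its norm and spectral radius in $L^2$ equal $(2A\mu/\pi)^2$. Its kernel dominates the kernels for all $p$ with $\re p\ge0$. So there is no nonzero solution in that half-plane if $A\mu<\pi/2$.

For real $p$ the operator is compact and positive. Its spectral radius is then an eigenvalue by the Krein--Rutman theorem. This radius is continuous in $p$ and tends to $0$ as $p\to+\infty$. So there is a solution with $p>0$ if $A\mu>\pi/2$.

For $A>A_c$, therefore, $D_1(\cdot,0)$ has a positive zero. A zero with $\re p>0$ persists for small $\omega$, and Step 4 gives the eigenvalue in (a). In the rotating frame the time-one map is a smooth map on the continuous fields with the prescribed boundary value. Its derivative at the fixed point has the eigenvalue $e^\lambda$, of modulus greater than one. Such a fixed point is Lyapunov unstable (Ref.~\cite{Henry}, Theorem 5.1.5). This proves (a).

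To prove (b), suppose that eigenvalues with $\re\lambda\ge0$ exist along a sequence $\epsilon,\omega\to0$. Normalize by $\max|\bm w|=1$. Then $\bm u$ and $\bm w'$ are bounded, and
\[
\bm u(\xi)=-A\int_\xi^1e^{-\lambda(\xi'-\xi)}\Phi\bm w\,d\xi'+O(\epsilon).
\]
Expanding $\Phi$ in its absolutely convergent Fourier series and integrating by parts gives
\[
|\bm u|\le C\sum_k\frac{\|\Phi_k\|}{1+|\lambda-jk\nu_\epsilon\Omega|}+O(\epsilon).
\]
If every denominator tended to infinity, then $\bm u\to0$ and hence $\bm w\to0$, contrary to the normalization. So along a subsequence $\lambda-jk\nu_\epsilon\Omega$ converges to some $p$, for a fixed $k$. Then $D_k(p,0)=0$ with $\re p\ge0$. This is impossible, because $A\mu_{\pm k}\le A\mu_*<\pi/2$.

\emph{6. Arbitrary frequency.} We use a standard normal-family argument for locating zeros (see, e.g., Ref.~\cite{Sokal}). Fix $\omega$, take $k=1$, and put $p=Aq$ and $\sigma=A\xi$. Gronwall's inequality for (\ref{av}) gives $|D_1|\le e^{CA}$ for $\re q\ge0$ and $A\ge1$, with $C$ independent of $q$ and $A$.

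For large real $q$, write $\bm w=Y\bm U$. Then
\begin{gather*}
Y_\sigma=-\Psi_1-qY-Y\Phi_1Y+(\omega/A)\mathcal NY,\quad Y(0)=0,\\
\ln D_1=\int_0^A\operatorname{tr}(\Phi_1Y)\,d\sigma .
\end{gather*}
The matrix $Y$ stays in a small ball on which this flow is contracting, uniformly in $A\ge1$. It therefore converges exponentially to the equilibrium in that ball. As $A\to\infty$, the equilibrium tends to the small diagonal root of $Y\Phi_1Y+qY+\Psi_1=0$. By (\ref{mu}),
\begin{equation}\label{branch}
\frac{\ln D_1(Aq,\omega)}{A}\to\frac12\sum_\pm\Big(\sqrt{q^2-4\mu_{\pm1}^2}-q\Big).
\end{equation}
Suppose that $D_1$ had no zero with $\re q>0$ along some sequence $A\to\infty$. The left-hand sides of (\ref{branch}) would be analytic in that half-plane, with real parts bounded above. By Vitali's theorem the limit would extend analytically to the whole half-plane. But it has a branch point at $q=2\mu_*$. So $D_1$ has a zero with $\re p>0$ for all large $A$, and (c) follows in the same way as (a). \hfill$\square$

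Now let the drive be in the regime (\ref{mono}), so that $G$ is proportional to $R$. The first assertion of Theorem~\ref{T5} shows that the exponents in Theorem~\ref{T2}(a) and in (\ref{lag2}) cannot be improved.

Next, let $A_2>A_c$, which includes the value $4.9$ of Ref.~\cite{HKPR}, and let $A_1$ be close enough to $\pi/2$. Alternatively, take any $A_1>\pi/2$ and a large enough $A_2$. In both cases, for all large $R$, every scale of a given band $B$ is locked in the whole medium from every initial state of the response. Yet global GS fails. The growing perturbation is offset from the input frequency by an amount of order $R^{2/3}$, far outside any fixed band of scales.

\section{Conclusion}\label{S8}

The cubic phase nonlinearity saturates the backward-wave instability at every beam current. It also keeps the current of a driven medium within a constant times the cube root of the input. From this we have derived the locking of the whole medium and the linear law for the length of synchronization, both previously observed for one pair of parameters. We have also obtained the sharp strong-coupling error $R^{-2/3}$ and the convergence of the synchronization measure to one. At small detuning, a very strong monochromatic signal raises the self-excitation threshold only from $\pi/2$ to the value (\ref{Ac}). Complete locking of the observed time scales therefore does not guarantee generalized synchronization.

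These results have limits. The constant in Lemma~\ref{L1} is very large, so the a priori bounds do not predict the numerical threshold $R\simeq0.29$. The first inequality in (\ref{Ls}), however, contains only measurable quantities. We have not verified the condition $\alpha(s)>0$ or the detuning condition for the chaotic attractors at $A_1=4.2$ and $A_2=4.9$; neither is needed for Theorem~\ref{T1}, (\ref{lag2}) or (\ref{gd}). Theorem~\ref{T5} concerns monochromatic input, and GS under a strong chaotic signal remains an open question. All statements refer to the model (\ref{pde}), which describes a real tube only while the cubic approximation is valid.

\end{document}
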